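\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Anti}{\mathcal{A}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Optimistic and pessimistic values]{Optimistic and pessimistic values under arbitrary feasibility externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the actions of some agents change what others can do, a coalition has an optimistic and a pessimistic value. Atay and Trudeau showed that the anti-core of the optimistic game lies in the core of the pessimistic game if externalities are negative, or if they are positive and moving last is always best. We determine what is true with no assumption on the externalities. The inclusion holds unless some coalition can gain, relative to moving first, while its complement loses. In general it fails, and we find the exact worst case: a coalition with $k$ outsiders can fall short of its pessimistic value by a fraction $1-1/k$ of the total surplus, and by no more. We then characterize, by three families of linear inequalities, the pairs of games that arise as the pessimistic and optimistic games of a problem, and we give related characterizations for each sign of the externalities. As an application, the inclusion holds for joint production with concave benefits and U-shaped marginal costs, and this class of technologies is maximal in a precise sense.
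\end{abstract}
\maketitle

\section{Introduction}

Agents who share a machine, a river or a production facility affect one another through the options they leave open. What a coalition can earn then depends on when it acts. A common response is to work with two cooperative games. A pessimistic game says how much each coalition may insist on, and an optimistic game says how much it may hope for. The core of the first and the anti-core of the second collect the allocations that respect these bounds.

\citet{AT} define both games in a general model of \emph{feasibility externalities}. Part of a coalition moves first, the outsiders respond in their own interest, and the rest of the coalition moves last. The optimistic and pessimistic values come from the best and the worst way of splitting the coalition. Their central result is an inclusion: an allocation that respects all the optimistic ceilings also respects all the pessimistic floors. They prove it for negative externalities. For positive externalities they assume in addition that every coalition does best by moving last, which can fail under increasing returns to scale. Problems in which an action may either help or hinder others are not covered, except through the games in which the whole coalition moves first or last.\footnote{Definitions, hypotheses and theorem numbers refer to the arXiv version. The abstract of the journal version \citep{AT26} announces the inclusion for a large class of problems, with values computed from moving before or after the complement. We have not compared our statements with the full text of that version, and so we make no priority claim for Corollary~\ref{cor:signs}.}

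We ask how the two games are related when nothing is assumed about the externalities. Our answers are the following.

\begin{enumerate}
\item \textbf{Arbitrary externalities}
\begin{enumerate}[(i)]
\item The inclusion can fail only if a coalition can earn more than its first-mover value while holding the outsiders below theirs (Theorem~\ref{thm:gap}).
\item It does fail for every number $n\geq3$ of agents. We find the best possible guarantee that the optimistic anti-core gives to each coalition. The largest possible shortfall is exactly $\frac{n-2}{n-1}$ of the total surplus (Theorem~\ref{thm:sharp}).
\item Three families of linear inequalities describe exactly the pairs of games that can occur (Theorem~\ref{thm:range}).
\end{enumerate}
\item \textbf{Externalities of one sign}
\begin{enumerate}[(i)]
\item With positive externalities the inclusion needs no further hypothesis (Corollary~\ref{cor:signs}). We describe exactly which first-mover, last-mover and optimistic games occur together (Theorem~\ref{thm:pos}).
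\item With negative externalities, when any agent can withdraw from a feasible plan, we determine the closure of the set of pairs that occur (Theorem~\ref{thm:neg}).
\end{enumerate}
\end{enumerate}

The criterion in 1.(i) applies to problems of neither sign. The textbook technology, with a fixed cost and a marginal cost that first falls and then rises, is an example: early users may lower or raise the costs of later ones. We prove the inclusion for all such technologies when benefits are concave, and we show that a hump in the marginal cost leads to a counterexample (Theorem~\ref{thm:U}).

\subsection{Related literature}
The closest work is \citet{AT}, from which we take the model and the games. We also use their observation that the revenues of a first mover and a last mover add up to at most the value of the grand coalition. Optimistic and pessimistic games appeared earlier in particular models: queueing \citep{Man,Chun}, minimum cost spanning trees \citep{BVP} and river sharing \citep{AS}. For bounds and cost sharing in joint production, see \citet{Mou} and \citet{MS}. \citet{CT} take best and worst orders of arrival in a game that is already given.

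Theorems~\ref{thm:range}--\ref{thm:neg} are representation results in the tradition of \citet{SS} and \citet{KZ}, who identified the games generated by markets and by flows. The construction for Theorem~\ref{thm:neg} adapts Kalai and Zemel's description of totally balanced games as minima of additive games.

\medskip
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:model} presents the model. Section~\ref{sec:main} contains the general theorems, and Section~\ref{sec:app} applies them to production and networks. Section~\ref{sec:ext} treats non-emptiness and a wider notion of pessimism. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prel}

Let $N$ be a set of $n\geq2$ agents. A coalition $S\subseteq N$ is \emph{proper} if $\emptyset\neq S\neq N$. A \emph{game} is a map $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. Inequalities between games are meant coalition by coalition. A game is \emph{superadditive} if $v(S)+v(S')\leq v(S\cup S')$ for disjoint $S,S'$. Its \emph{dual} is $v^*(S)=v(N)-v(N\sm S)$. With $x(S)=\sum_{i\in S}x_i$, the \emph{core} and the \emph{anti-core} are
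\begin{align*}
\Core(v)&=\{x\in\mathbb R^N: x(N)=v(N),\ x(S)\geq v(S)\text{ for all }S\},\\
\Anti(v)&=\{x\in\mathbb R^N: x(N)=v(N),\ x(S)\leq v(S)\text{ for all }S\}.
\end{align*}
Passing to complements gives $\Anti(v^*)=\Core(v)$.

\section{The Model}\label{sec:model}

Agent $i$ has an action set $\mathbb A_i$, containing a null action $\ominus_i$, and a revenue function $R_i:\mathbb A_i\to\mathbb R$. A \emph{problem} is a triple $P=(\mathbb A,F,R)$, where $\mathbb A=\prod_i\mathbb A_i$ and the set $F\subseteq\mathbb A$ of feasible profiles contains the null profile $\ominus$. The class of all problems is $\PP$.

An agent is \emph{active} if its action is not null, and the \emph{support} of a profile is its set of active agents. We write $a^S=(a_S,\ominus_{N\sm S})$ and $R_S(a)=\sum_{i\in S}R_i(a_i)$. The value of the grand coalition is $V=\max_{a\in F}R_N(a)$. Like Atay and Trudeau, we assume that the maxima and minima defining the games are attained.

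This is their model in a shorter notation. By their feasibility complementarity condition, the set $f_S(a_{N\sm S})$ of actions available to $S$ is $\{a_S:(a_S,a_{N\sm S})\in F\}$. After any feasible history, the agents who have yet to move can remain inactive.

\begin{example}\label{ex:prod}
In a \emph{joint production problem}, agent $i$ chooses a quantity $q_i\in Q$ and a payment $\tau_i\in\mathbb R$, where $Q=\mathbb R_+$ or $Q=\{0,1,2,\dots\}$. The null action is $(0,0)$ and the revenue is $b_i(q_i)-\tau_i$, with $b_i(0)=0$. A profile is feasible if $\sum_i\tau_i\geq K(\sum_iq_i)$, where $K$ is the cost function and $K(0)=0$.
\end{example}

\subsection{Externalities}
The two classes of Atay and Trudeau read as follows, for all $a\in\mathbb A$ and $S\subseteq N$:
\begin{align*}
\text{\textbf{negative externalities} }(\PP^-):&\qquad a\in F\text{ and }a^{N\sm S}\in F\ \Longrightarrow\ a^S\in F;\\
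\text{\textbf{positive externalities} }(\PP^+):&\qquad a^S\in F\text{ and }a^{N\sm S}\in F\ \Longrightarrow\ a\in F.
\end{align*}
Thus externalities are positive when feasible profiles with disjoint supports can always be combined. We call a problem \textbf{hereditary} if $a\in F$ implies $a^S\in F$ for all $S$. Hereditary problems belong to $\PP^-$, and they include queueing, river sharing and bankruptcy problems.\footnote{Atay and Trudeau assume that inactivity is always available. We take this to mean after every feasible history. If it meant that agents can withdraw from any feasible profile, every problem would be hereditary, which would exclude their examples with increasing returns and spanning trees.}

\subsection{Defining cooperative games}
Let $S$ be proper, $T\subseteq S$ and $C=N\sm S$. The groups $T$, $C$ and $S\sm T$ move in this order. A profile $a$ is a \emph{$(T,S)$-play} if
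\[
a^T\in F,\qquad a^{T\cup C}\in F,\qquad a\in F,
\]
and $a_C$ is a \emph{best response} to $a_T$, meaning that it maximizes $R_C$ among the $a'_C$ with $(a_T,a'_C,\ominus_{S\sm T})\in F$. A \emph{play for $S$} is a $(T,S)$-play for some $T\subseteq S$. Put
\[
v^{T\subseteq S}_{\max}=\max_{a_T}\max_{a_C}\max_{a_{S\sm T}}R_S(a),\qquad
v^{T\subseteq S}_{\min}=\max_{a_T}\min_{a_C}\max_{a_{S\sm T}}R_S(a),
\]
where each move is feasible given the earlier ones and $a_C$ ranges over best responses. The \emph{optimistic} and \emph{pessimistic} games are
\[
v^o(S)=\max_{T\subseteq S}v^{T\subseteq S}_{\max},\qquad v^p(S)=\min_{T\subseteq S}v^{T\subseteq S}_{\min}.
\]
The choice $T=S$ gives the first-mover value $v^F(S)=\max\{R_S(a):a^S\in F\}$. The choice $T=\emptyset$ gives the last-mover values $v^L_{\max}(S)$ and $v^L_{\min}(S)$. All these games assign $V$ to $N$.

In a $(\emptyset,C)$-play, $S$ earns $v^F(S)$ and the total revenue is at most $V$. This gives the inequality behind Theorem~2 of \citet{AT}:
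\begin{equation}\label{eq:FL}
v^p(N\sm S)\leq v^L_{\max}(N\sm S)\leq V-v^F(S).
\end{equation}
Splitting a coalition can destroy the corresponding inequality for $v^o$.

\begin{example}\label{ex:hump}
Three agents each want one indivisible unit, worth $3$ to them. The successive marginal costs are $1,2,1,1,\dots$, so $V=5$. An agent pays $1$ whether it moves first or last, so $v^p(\{i\})=v^o(\{i\})=2$. A pair that sends one member first and the other last leaves the expensive unit to the outsider and earns $4$. Hence $(2,2,1)\in\Anti(v^o)$. But $\Core(v^p)$ is empty, because $2+2+2>5$.
\end{example}

\section{Main results}\label{sec:main}

In Example~\ref{ex:hump} the pair earns more than its first-mover value while the outsider earns less than its own. Our first result shows that every failure of the inclusion has this form. For proper $S$, define the \emph{exploitation index}
\[
e(S)=\sup_{a\text{ a play for }S}\ \min\bigl\{R_S(a)-v^F(S),\ v^F(N\sm S)-R_{N\sm S}(a)\bigr\}.
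\]

\begin{theorem}\label{thm:gap}
For all $P\in\PP$ and all proper $S$,
\[
v^o(S)+v^p(N\sm S)\leq V+e(S).
\]
In particular, if $e(S)\leq0$ for all proper $S$, then $\Anti(v^o)\subseteq\Core(v^p)$.
\end{theorem}

\begin{proof}
Let $C=N\sm S$ and let $a$ be a play for $S$ with $R_S(a)=v^o(S)$. By \eqref{eq:FL},
\[
R_S(a)+v^p(C)-V\leq R_S(a)-v^F(S).
\]
Since $v^p(C)\leq v^F(C)$ and $R_S(a)+R_C(a)\leq V$, we also have
\[
R_S(a)+v^p(C)-V\leq v^F(C)-R_C(a).
\]
This proves the inequality. If $x\in\Anti(v^o)$, then $x(C)\geq V-v^o(S)\geq v^p(C)-e(S)$.
\end{proof}

\begin{corollary}\label{cor:signs}\mbox{}
\begin{enumerate}[(i)]
\item For all $P\in\PP$ and $i\in N$, $v^o(\{i\})+v^p(N\sm\{i\})\leq V$.
\item For all $P\in\PP^-$, $v^o=v^F$ and $\Anti(v^o)\subseteq\Core(v^p)$.
\item For all $P\in\PP^+$, $v^o\leq(v^F)^*$ and $\Anti(v^o)\subseteq\Core(v^F)\subseteq\Core(v^p)$.
\end{enumerate}
\end{corollary}

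\begin{proof}
Let $a$ be a $(T,S)$-play and $C=N\sm S$.

(i) If $T=\emptyset$, then $R_C(a)=v^F(C)$. If $T=S$, then $R_S(a)\leq v^F(S)$. A singleton has no other splits, so $e(\{i\})\leq0$.

(ii) From $a^{T\cup C},a^T\in F$ we get $a^C\in F$. From $a,a^C\in F$ we then get $a^S\in F$. Thus $R_S(a)\leq v^F(S)$, so $v^o(S)=v^F(S)$ and $e(S)\leq0$.

(iii) An optimal first move of $C$ can be combined with $a^T$. Since $a_C$ is a best response, $R_C(a)\geq v^F(C)$, and therefore $R_S(a)\leq V-v^F(C)$. Hence $\Anti(v^o)\subseteq\Anti((v^F)^*)=\Core(v^F)$. The last inclusion follows from $v^p\leq v^F$.
\end{proof}

Part (ii) is due to Atay and Trudeau. Part (iii) replaces $\Anti(v^L_{\max})$ in their Corollary~1 by the larger set $\Anti(v^o)$.\footnote{We do not use the identity $v^p=v^F$ of their Theorem~1(iii). It relies on a coalition being able to carry out its plan in two steps, and it can fail if two agents can only act simultaneously.}

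We next find what the optimistic anti-core guarantees in an arbitrary problem. Adding a constant to $R_i$ translates all games and allocations alike, so we may take $R_i(\ominus_i)=0$. Then $V$ is the total surplus over inactivity.

\begin{theorem}\label{thm:sharp}
Let $S$ be proper and $k=|N\sm S|$.
\begin{enumerate}[(i)]
\item For all $P\in\PP$ with zero null revenues and all $x\in\Anti(v^o)$,
\begin{equation}\label{eq:sharp}
x(S)\geq\max\bigl\{0,\ V-k\,(V-v^p(S))\bigr\}.
\end{equation}
Consequently, $v^p(S)-x(S)\leq(1-\frac1k)V$.
\item For all numbers $0\leq p<V$ there are a finite problem with zero null revenues, total value $V$ and $v^p(S)=p$, and an allocation $x\in\Anti(v^o)$, for which \eqref{eq:sharp} is an equality. For $p=(1-\frac1k)V$ the shortfall is exactly $(1-\frac1k)V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since null revenues are zero, $v^F$ is monotone under inclusion. For $i\notin S$, \eqref{eq:FL} gives
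\begin{gather*}
v^F(\{i\})\leq v^F(N\sm S)\leq V-v^p(S),\\
v^L_{\max}(\{i\})\leq V-v^F(N\sm\{i\})\leq V-v^F(S)\leq V-v^p(S).
\end{gather*}
So $x_i\leq v^o(\{i\})\leq V-v^p(S)$. Summing over $i\notin S$ yields $V-x(S)\leq k(V-v^p(S))$. In any play for $N\sm S$, coalition $S$ could stay inactive and thus earns at least $0$. Hence $v^o(N\sm S)\leq V$ and $x(S)\geq0$. This proves \eqref{eq:sharp}. Finally,
\[
v^p(S)-x(S)=(V-x(S))-(V-v^p(S))\leq\Bigl(1-\frac1k\Bigr)(V-x(S))\leq\Bigl(1-\frac1k\Bigr)V.
\]

(ii) Each agent has three non-null actions: \emph{work}, \emph{prepare} and \emph{collect}. Working pays $p$ to a member of $S$ and $V-p$ to any other agent. Preparing pays $0$ and collecting pays $V$. The feasible profiles are of three kinds:
\begin{enumerate}[(a)]
\item at most one agent of $S$ and at most one agent of $N\sm S$ work, and the rest are inactive;
\item every agent prepares or is inactive;
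\item one agent collects and all the others prepare.
\end{enumerate}
The total value is $V$, and $v^F(S)=p$. If $T\neq\emptyset$, then $S$ secures $p$ by having a member of $T$ work. If $T=\emptyset$, then exactly one outsider works in every best response, because $V-p>0$, and a member of $S$ can work afterwards. Thus $v^p(S)=p$.

Let $U$ be proper with $|U|\geq2$, and let $i\in U$. Suppose that all of $U\sm\{i\}$ move first and prepare. Every feasible response of $N\sm U$ then pays $0$, so it is a best response for all of them to prepare. Agent $i$ can then collect. Hence $v^o(U)\geq V$.

Give $\min\{V-p,V/k\}$ to each agent outside $S$. Give the remainder, which is $\max\{0,V-k(V-p)\}\leq p$, to one member of $S$. This allocation $x$ is nonnegative and efficient, and $x_i\leq v^F(\{i\})$ for all $i$. Therefore $x\in\Anti(v^o)$, and \eqref{eq:sharp} holds with equality.
\end{proof}

So the inclusion holds for all problems on $N$ if and only if $n=2$. One may still hope for some other general relation between the two games. The next theorem lists all of them. Null revenues are again arbitrary.

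\begin{theorem}\label{thm:range}
Let $\ell$ and $u$ be games with $\ell(N)=u(N)=V$. There is a problem $P\in\PP$ with $v^p=\ell$ and $v^o=u$ if and only if, for all proper $S$ and all $i\in N$,
\begin{equation}\label{eq:range}
\ell(S)\leq u(S),\qquad \ell(S)+\ell(N\sm S)\leq V,\qquad u(\{i\})+\ell(N\sm\{i\})\leq V.
\end{equation}
The problem can be taken finite.
\end{theorem}

We use one device for this theorem and the next. A \emph{chain}
\[
\langle B_1:r_1\mid\dots\mid B_j:r_j\rangle
\]
is a list of disjoint non-empty coalitions, called \emph{blocks}, each with a real number attached. It gives each $i\in B_h$ one new action, used in no other chain, with revenue $r_h/|B_h|$. The $h$-th \emph{stage} of the chain is the profile in which the agents of $B_1\cup\dots\cup B_h$ take these actions and everyone else is inactive. The \emph{worth} of this stage is $r_1+\dots+r_h$.

In each construction, $M$ is a number larger than twice the absolute value of every value of the given games. Once the finitely many non-null actions are specified, we make \emph{inactivity costly}. This means choosing null revenues so low that a coalition with an inactive member always earns less than any non-empty coalition whose members are all active.

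\begin{proof}[Proof of Theorem~\ref{thm:range}]
The three conditions are necessary by the definitions, by \eqref{eq:FL} together with $v^p\leq v^F$, and by Corollary~\ref{cor:signs}(i), respectively.

Conversely, assume \eqref{eq:range}. Put $m(S)=u(S)$ if $|S|=1$ and $m(S)=\ell(S)$ otherwise. Take the chain $\langle N:V\rangle$ and, for every proper $S$, the chains
\begin{align}
&\langle N\sm S:\ell(N\sm S)\mid S:m(S)\rangle,\label{eq:two}\\
&\langle T:-M\mid N\sm S:-M\mid S\sm T:u(S)+M\rangle\qquad(\emptyset\neq T\subsetneq S).\label{eq:three}
\end{align}
Let $F$ consist of $\ominus$ and all stages of these chains, and make inactivity costly.

The stages with support $N$ have worth $V$, $\ell(N\sm S)+m(S)\leq V$, or $u(S)-M\leq V$. So the total value is $V$. Among the stages with a given proper support $S$, one is the first stage of a chain \eqref{eq:two} and has worth $\ell(S)$. The others have worth $-M$ or $-2M$. Thus $v^F=\ell$, and the optimal first move of each proper coalition is unique. After $N\sm S$ has made that move, $S$ can only stay inactive or complete \eqref{eq:two}. Hence $v^L_{\min}(S)=v^L_{\max}(S)=m(S)$.

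Now let $\emptyset\neq T\subsetneq S$ and $C=N\sm S$. If $T$ opens the chain \eqref{eq:three}, the unique best response of $C$ is to continue it, and $S\sm T$ can complete it. So $v^{T\subseteq S}_{\min}\geq u(S)$.

For the reverse bound, it suffices to consider a $(T,S)$-play $a$ in which all of $S$ is active. Then $a^T$, $a^{T\cup C}$ and $a$ are stages of one chain, and $a^{T\cup C}\neq a$. If the three stages are distinct, the chain has blocks $T$, $C$, $S\sm T$, and $R_S(a)=u(S)$. Otherwise $C$ is inactive. Then $a$ has support $S\neq N$ and is not a first stage, so it is the second stage of a three-block chain, and $R_S(a)=-2M<u(S)$. Therefore $v^{T\subseteq S}_{\min}=v^{T\subseteq S}_{\max}=u(S)$.

Taking the minimum and the maximum over $T\subseteq S$ gives $v^p(S)=\ell(S)$ and $v^o(S)=u(S)$.
\end{proof}

Under positive externalities, the bound $v^o\leq(v^F)^*$ of Corollary~\ref{cor:signs} is the only restriction beyond the evident ones.

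\begin{theorem}\label{thm:pos}
Let $w,m,u$ be games with value $V$ at $N$. There is a problem $P\in\PP^+$ with $(v^F,v^L_{\max},v^o)=(w,m,u)$ if and only if $w$ is superadditive,
\[
w\leq m\leq u\leq w^*,\qquad\text{and}\qquad m(\{i\})=u(\{i\})\text{ for all }i\in N.
\]
The problem can be taken finite and such that $v^p=v^F$.
\end{theorem}

\begin{proof}
Let $P\in\PP^+$. Optimal first moves of disjoint coalitions can be combined, so $v^F$ is superadditive. A last mover can still make its optimal first move, so $v^F\leq v^L_{\max}\leq v^o$. For a singleton, $v^o$ is the larger of $v^F$ and $v^L_{\max}$, and hence equals $v^L_{\max}$. The remaining inequality is Corollary~\ref{cor:signs}(iii).

Conversely, take the following chains, where $S$ is proper and $\emptyset\neq T\subsetneq S$:
\begin{enumerate}[(a)]
\item $\langle N:V\rangle$ and $\langle N\sm S:w(N\sm S)\mid S:m(S)\rangle$;
\item $\langle T:-M\mid S\sm T:w(S)+M\rangle$;
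\item $\langle T:-M\mid N\sm S:w(N\sm S)\mid S\sm T:u(S)+M\rangle$.
\end{enumerate}
Let $F$ consist of all combinations of stages with pairwise disjoint supports, including $\ominus$, and make inactivity costly. This problem belongs to $\PP^+$.

\emph{First-mover values.} For each non-empty $B$ there is a first stage of type (a) with support $B$ and worth $w(B)$. Call it the \emph{basic stage} on $B$. Every stage with support $B$ has worth at most $w(B)$, by $m\leq u\leq w^*$ and the choice of $M$. The inequality is strict for non-final stages of types (b) and (c). An inactive agent $i$ earns less than $w(\{i\})$. Superadditivity now gives $v^F=w$, and in particular the total value is $V$.

\emph{Lower bounds.} Fix a proper $S$ and let $C=N\sm S$. If $T=\emptyset$ or $T=S$, then $S$ secures $w(S)$ with its basic stage. For any other $T$ it secures $w(S)$ with the chain (b), which no response of $C$ can block. Thus $v^p=w$. The basic stage on $C$ is an optimal first move, and $S$ can complete its chain, so $v^L_{\max}(S)\geq m(S)$. If $|S|\geq2$, let some $T$ open the chain (c). Then $C$ can continue that chain, earning $w(C)$, or combine stages supported within $C$, earning at most $w(C)$. Continuing is a best response, so $v^o(S)\geq u(S)$. For singletons this bound follows from $m(S)=u(S)$.

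\emph{Upper bounds.} Let $a$ be a $(T,S)$-play with $R_S(a)>w(S)$. By superadditivity, one of the stages that make up $a$, say $g$ with support $B$, satisfies
\begin{equation}\label{eq:excess}
R_{B\cap S}(g)>w(B\cap S).
\end{equation}
Since $a^T$ and $a^{T\cup C}$ are feasible, each of $g^T$ and $g^{T\cup C}$ is null or a stage of the same chain as $g$. By \eqref{eq:excess}, $g^S$ is neither null nor a stage, so it differs from both $g$ and $g^T$. Hence $B$ meets both $C$ and $S\sm T$, and the profiles $g^T$, $g^{T\cup C}$, $g$ are distinct.

If $g^T\neq\ominus$, the chain has three stages. It is then of type (c), with blocks $T$, $C$, $S\sm T$. So $T\neq\emptyset$ and $R_S(a)=u(S)$.

If $g^T=\ominus$, then $g^{T\cup C}$ is a non-final stage supported within $C$. It is not of type (b) or (c), since $C$ would then gain by replacing it with the basic stage on the same support. So $g$ is a completed two-block chain of type (a). Thus $B=N$, $T=\emptyset$, the blocks are $C$ and $S$, and $R_S(a)=m(S)$.

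Together with the lower bounds, this proves $v^L_{\max}=m$ and $v^o=u$.
\end{proof}

The theorem shows how much is gained by passing from $v^L_{\max}$ to $v^o$. Let $n\geq3$ and $V=1$. On proper coalitions set $w=0$ and $u=1$, and let $m$ be $1$ on singletons and $0$ on the others. Then $\Anti(v^L_{\max})$ is empty, whereas $\Anti(v^o)=\Core(v^p)$ is the whole unit simplex. The theorem also shows that, for non-empty sets, nothing can be added to the inclusion.

\begin{corollary}
Let $X$ be the anti-core of a game and $Y$ the core of a game, with $X\neq\emptyset$. There is $P\in\PP^+$ with $\Anti(v^o)=X$ and $\Core(v^p)=Y$ if and only if $X\subseteq Y$.
\end{corollary}

\begin{proof}
Necessity is Corollary~\ref{cor:signs}(iii). For sufficiency, pass to exact games as in \citet{Sch}: put $w(S)=\min_{x\in Y}x(S)$ and $m(S)=u(S)=\max_{x\in X}x(S)$. Then $w$ is superadditive, $w\leq u\leq w^*$, $\Core(w)=Y$ and $\Anti(u)=X$. Apply Theorem~\ref{thm:pos}.
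\end{proof}

We turn to hereditary problems. Let $\mathcal K$ be the set of pairs of games $(\ell,u)$ with $\ell(N)=u(N)$ such that for every non-empty $C\subseteq N$ there is $y^C\in\mathbb R^N$ with
\begin{equation}\label{eq:K}
y^C(C)=u(C),\qquad y^C(N\sm C)=\ell(N\sm C),\qquad y^C(U)\leq u(U)\text{ for all }U\subseteq N.
\end{equation}

\begin{theorem}\label{thm:neg}
The closure of the set of pairs $(v^p,v^o)$ of hereditary problems is $\mathcal K$.
\end{theorem}

\begin{proof}
The set $\mathcal K$ is a projection of a polyhedral cone, so it is closed. In a hereditary problem, the revenue vector $y$ of any feasible profile satisfies $y(U)\leq v^F(U)=v^o(U)$ for all $U$. For $C=N$, an optimal profile gives \eqref{eq:K}. For proper $C$, take a play that attains $v^L_{\min}(N\sm C)$. Its revenue vector has $y(C)=v^o(C)$ and $y(N\sm C)\geq v^p(N\sm C)$. Lowering a coordinate outside $C$ gives \eqref{eq:K}.

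Conversely, let $(\ell,u)\in\mathcal K$ and $\varepsilon>0$. For every non-empty $C$, give each agent $i$ an action labeled $C$. It pays $y^C_i+\varepsilon/|C|$ if $i\in C$ and $y^C_i-\varepsilon$ otherwise. A profile is feasible if all active agents use the same label, and inactivity is costly. This problem is hereditary.

A non-empty coalition $U$ whose members all use label $C$ earns at most $u(U)+\varepsilon$, with equality exactly when $U=C$. So $v^o(U)=v^F(U)=u(U)+\varepsilon$, and label $U$ is the unique optimal first move of $U$. A proper $S$ that moves last must therefore use label $N\sm S$, and it earns $\ell(S)-\varepsilon|S|$. Under any other split it secures the same amount by using that label. Hence $v^p(S)=\ell(S)-\varepsilon|S|$. Let $\varepsilon\to0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Joint production problems}
In Example~\ref{ex:prod}, let
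\[
K(q)=\kappa+\int_0^q\gamma(s)\,ds\qquad(q>0),
\]
where $\kappa\geq0$ is a fixed cost and the marginal cost $\gamma:\mathbb R_+\to\mathbb R_+$ is right-continuous. When units are indivisible, $\gamma$ is constant on each interval $[j,j+1)$. We call $\gamma$ \emph{U-shaped} if
\[
\gamma(y)\leq\max\{\gamma(x),\gamma(z)\}\qquad\text{whenever }x\leq y\leq z.
\]
Monotone marginal costs are a special case. In general, an early purchase may lower or raise the cost of later ones, so Corollary~\ref{cor:signs} does not apply.

\begin{theorem}\label{thm:U}\mbox{}
\begin{enumerate}[(i)]
\item If $\gamma$ is U-shaped and every $b_i$ is concave on $Q$, then $\Anti(v^o)\subseteq\Core(v^p)$.
\item Let units be indivisible, with strictly positive marginal costs that are not U-shaped. Then there is an integer $q_0\geq0$ such that the inclusion fails for the cost function $q\mapsto\int_{q_0}^{q_0+q}\gamma$ and three agents with concave benefits.
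\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $a$ be a $(T,S)$-play with $R_S(a)>v^F(S)$, and let $C=N\sm S$. By Theorem~\ref{thm:gap} it suffices to show $R_C(a)\geq v^F(C)$. Let $t$, $c$ and $z$ be the total quantities of $T$, $C$ and $S\sm T$. If $t=0$, the optimal first move of $C$ is still available and we are done. Assume $t>0$.

Let $b(y)=\sup\{\sum_{i\in C}b_i(q_i):\sum_{i\in C}q_i=y\}$, which is concave on $Q$. The group $T$ pays at least $K(t)$. In a best response, $C$ brings total payments to exactly $K(t+c)$, and $c$ maximizes $b(y)-K(t+y)$. Hence
\begin{equation}\label{eq:W}
R_C(a)\geq b(y)-K(t+y)+K(t)\qquad\text{for all }y\in Q.
\end{equation}
Coalition $S$ pays at least $K(t)+K(t+c+z)-K(t+c)$. As a first mover it could buy the same quantities for $K(t+z)$. So $R_S(a)>v^F(S)$ implies
\[
\int_t^{t+z}\bigl(\gamma(s+c)-\gamma(s)\bigr)\,ds<0,
\]
and there is $s\geq t$ with $\gamma(s+c)<\gamma(s)$. For $x\leq t$, the U-shape applied to $x\leq s\leq s+c$ forces $\gamma(x)\geq\gamma(s)>\gamma(s+c)$. Applying it again to $x\leq y\leq s+c$, we obtain
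\begin{equation}\label{eq:fall}
\gamma(y)\leq\gamma(x)\qquad\text{whenever }0\leq x\leq t\text{ and }x\leq y\leq t+c.
\end{equation}
Put $p=\gamma(t)$. By \eqref{eq:fall}, $\gamma\geq p$ on $[0,t]$ and $\gamma(t+c)\leq p$. The optimality of $c$ gives $b(c+\eta)-b(c)\leq\int_{t+c}^{t+c+\eta}\gamma$. Take $\eta=1$ for indivisible units, and let $\eta\downarrow0$ otherwise. By concavity, all slopes of $b$ to the right of $c$ are at most $p$.

Let $d$ be an optimal first-mover quantity for $C$. If $d=0$, then \eqref{eq:W} with $y=0$ finishes the proof. Otherwise put
\[
\delta=\min\{t,\max\{d-c,0\}\},\qquad y=d-\delta\in Q.
\]
Either $\delta=0$ or $y\geq c$, so $b(d)-b(y)\leq p\delta$. Moreover,
\[
K(t+y)-K(d)=\int_0^{t-\delta}\gamma(d+x)\,dx\leq\int_0^{t-\delta}\gamma(x)\,dx\leq K(t)-p\delta.
\]
The first inequality is trivial if $\delta=t$. If $\delta<t$, then $y\leq c$, so $d+x\leq t+y\leq t+c$ and \eqref{eq:fall} applies. Adding the two estimates and using \eqref{eq:W},
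\[
v^F(C)=b(d)-K(d)\leq b(y)-K(t+y)+K(t)\leq R_C(a).
\]

(ii) The sequence of marginal costs has a strict rise followed later by a strict fall. Choosing the two as close together as possible, we find consecutive terms
\[
h-\alpha,\ \underbrace{h,\dots,h}_{r\geq1},\ h-\beta\qquad\text{with }\alpha,\beta>0.
\]
Choose $q_0$ so that these are the first $r+2$ marginal costs. Let $b_i(q)=\theta\min\{q,d_i\}$, where $\theta>h$ and $(d_1,d_2,d_3)=(1,1,r)$. If earlier movers have bought exactly their demands, a group that maximizes its own revenue does the same, since it values each demanded unit above its cost and extra units are costly.

Measure the payoff of agent $i$ net of $(\theta-h)d_i$. Then $V=\alpha+\beta$, and every proper coalition earns $\alpha$ by moving first and $\beta$ by moving last. The coalition $\{1,2\}$ earns $\alpha+\beta$ by moving on both sides of agent $3$. Hence $(\alpha,\beta,0)\in\Anti(v^o)$, while $v^p(\{3\})=\min\{\alpha,\beta\}>0$.
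\end{proof}

Discarding the first few units preserves the U-shape. So among the classes of positive marginal cost sequences that are closed under this operation, the U-shaped sequences form the largest one for which the inclusion holds for all concave benefits.

\subsection{Networks with several sources}
Suppose that each active agent buys some edges and must be connected to one of its acceptable sources, possibly through edges bought by others. \citet{AT} point out that moving last need not be best here, because an early mover can influence which source the outsiders choose. Two feasible profiles with disjoint supports can still be combined, since adding edges disconnects nobody. Corollary~\ref{cor:signs}(iii) therefore gives $\Anti(v^o)\subseteq\Core(v^F)\subseteq\Core(v^p)$.

\section{Extensions}\label{sec:ext}

Theorem~3 of \citet{AT} shows that $\Anti(v^o)$ is non-empty under negative externalities. Its proof uses the hereditary property. That property is also necessary if the conclusion is to hold for all revenues.

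\begin{proposition}
Fix finite action sets and a feasible set $F$. Then $\Anti(v^o)\neq\emptyset$ for all revenue functions if and only if $F$ is hereditary.
\end{proposition}

\begin{proof}
If $F$ is hereditary, the revenue vector of an optimal profile lies in $\Anti(v^F)=\Anti(v^o)$. This is Atay and Trudeau's argument.

Otherwise, take $a\in F$ and a subset $D$ of its support with $a^D\notin F$. Then $D$ is proper. Let null actions pay $0$, let $a_i$ pay $1$ for $i\in D$, and let every other action pay $-1/n$. Then $V\geq R_N(a)>|D|-1$ and $v^o(N\sm D)\leq0$. In a play for $D$, the only best response of the outsiders is inactivity. The play is thus a feasible profile supported within $D$. It differs from $a^D$, so $v^o(D)\leq|D|-1$. Hence $v^o(D)+v^o(N\sm D)<V$, and the anti-core is empty.
\end{proof}

The failure in Example~\ref{ex:hump} comes from an asymmetry in the definitions. An optimist expects to surround the outsiders, but a pessimist never expects to be surrounded. This can be repaired by setting, for proper $S$,
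\[
\tilde v^p(S)=\min\bigl\{v^p(S),\ \inf\{R_S(a):a\text{ a play for }N\sm S\}\bigr\},
\]
and $\tilde v^p(N)=V$. Since $R_S(a)+R_{N\sm S}(a)\leq V$ in every play, $\Anti(v^o)\subseteq\Core(\tilde v^p)$ holds for all $P\in\PP$. The proof of Corollary~\ref{cor:signs}(iii) shows that $\tilde v^p=v^p$ on $\PP^+$. By Theorem~\ref{thm:sharp}, any repair that keeps $v^o$ must, in some problem, lower the value of a coalition with $k$ outsiders by a fraction $1-1/k$ of the total surplus.

\section{Concluding remarks}\label{sec:conc}

The inclusion of the optimistic anti-core in the pessimistic core does not require the extreme values to come from moving first or last, nor the externalities to have a common sign. It is enough that no play benefits a coalition while harming its complement. Without such a condition, Theorem~\ref{thm:sharp} gives the best possible guarantee, and Theorem~\ref{thm:range} gives every relation between the two games.

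Three finer questions remain open. We have not determined which boundary points of $\mathcal K$ are attained by hereditary problems. Theorem~\ref{thm:pos} does not describe the pairs $(v^p,v^o)$ in $\PP^+$ with $v^p\neq v^F$. Finally, we have no structural description of the feasible sets for which the inclusion holds for all revenue functions.

\end{document}
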